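# On the Non-linear Dirichlet Problem in Anti-De Sitter Space, Tree Diagrams and Sharp Conformal Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract**

Aref'eva and Volovich computed the classical action of a scalar field with interaction $\lambda\Phi^n$ on anti-De Sitter space (*AdS*) as a functional of its boundary value, formally and to first order in $\lambda$. We study this functional to all orders and at finite coupling, for $d\ge2$, $d/2<\Delta<d$ and $n(d-\Delta)>d$. We find the exact norm of each connected tree-level correlator with more than two points on the conformally invariant Lebesgue space of sources. We also find the largest ball in this space on which the sum of all tree diagrams converges. For every positive coupling and sources of any size, we prove that the interaction part of the action is maximal, at fixed norm, precisely on the conformal images of a constant source on the sphere. For the conformal scalar field all constants are given in closed form.

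## 1 Introduction

The correspondence proposed by Maldacena [1] relates large $N$ conformal theories to classical field theories on *AdS*. In the formulation of Gubser, Klebanov, Polyakov and Witten [2], the action evaluated on the solution of a Dirichlet problem generates the boundary correlators.

An early test with interaction was made by Aref'eva and Volovich [3]. They obtained the term of first order in $\lambda$ for the potential $\lambda\Phi^n$, without control of divergences. This term was brought to conformal form in [4]. Divergences are now treated by holographic renormalization [5], and individual scalar tree diagrams can be evaluated by Feynman rules in Mellin space [6]. These methods work order by order and do not say for which sources the series converges. Closely related non-linear boundary problems have an extensive existence theory [7], which does not aim at best constants.

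Best constants are known for the first-order term. For the conformal scalar field the sharp bound on this term is the inequality of Hang, Wang and Yan [8]. It was extended to other masses and powers by Chen and by Gluck [9], and its stability has been studied recently [10]. All these results concern the solution of the free equation. Sharp conformally invariant multilinear inequalities for products of Riesz kernels are due to Beckner, see [11].

In this paper we obtain sharp results for the interacting equation. Let $W_\lambda(f)$ be the difference between the interacting and free classical actions with source $f$. We prove the following.

* Every Taylor coefficient of $W_\lambda(f)$ obeys a sharp bound, and we find all its extremals (Theorem 1). The first coefficient is the case treated in [8, 9].
* The perturbation series converges for $|\lambda|\,\|f\|^{n-2}<\tau$, where the optimal $\tau$ is fixed by one ordinary differential equation (Theorem 2).
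* The full functional $W_\lambda(f)$ obeys a sharp bound for all $\lambda>0$, also where the series diverges (Theorem 3).

For example, for the conformal $\Phi^4$ theory on $AdS_4$ the sum of all tree diagrams converges whenever

$$|\lambda|\Big(\int_{R^3}|f|^3d{\bf x}\Big)^{2/3}\le 2\,(2\pi^2)^{2/3},$$

and the constant cannot be increased. To our knowledge the sharp statements beyond first order are new.

## 2 Conformal Sources and Symmetrization

Let $d\ge2$, and let ${\cal O}$ be a scalar operator in $R^d$ of dimension $\Delta$, with $d/2<\Delta<d$. We put

$$a=d-\Delta,\qquad p=d/a>2 .$$

A real source $f$ for ${\cal O}$ has dimension $a$. A conformal map $\gamma$ with local scale factor $|\gamma'|$ acts on it by $T_\gamma f=|\gamma'|^a f\circ\gamma$. This action preserves the norm

$$\|f\|=\Big(\frac1{|S^d|}\int_{R^d}|f|^p\,d{\bf x}\Big)^{1/p},\tag{1}$$

where $|S^d|$ is the volume of the unit sphere. The source

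$$b({\bf x})=\Big(\frac{2}{1+|{\bf x}|^2}\Big)^a\tag{2}$$

has norm 1. By stereographic projection we regard $F=f/b$ as a function on $S^d$. We call $f$ *spherical* if $f=c\,T_\gamma b$ with $c$ real, that is, if $F$ is constant in some conformal frame.

Choose a half-space of $R^d$, called the positive side, and let $\sigma$ be the reflection in its boundary. On the positive side define the even and odd parts

$$f_e=\tfrac12(f+f\circ\sigma),\qquad f_o=\tfrac12(f-f\circ\sigma).$$

The polarization $f^\sigma$ of $f\ge0$ is the function with even part $f_e$ and odd part $|f_o|$, see [12]. It has the same norm as $f$. Let $f^*$ be the symmetric decreasing rearrangement of $f$. We use three published facts about nonnegative $f\in L^p$.

1. There is a sequence of half-spaces, independent of $f$, such that the successive polarizations of $f$ converge to $f^*$ in $L^p$ (Van Schaftingen [13]).
2. There is a conformal map $\gamma_0$, independent of $f$, such that the iterates of $f\mapsto(T_{\gamma_0}f)^*$ converge to $\|f\|b$ in $L^p$ (competing symmetries of Carlen and Loss [14]).
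3. If $f\neq0$, there is a conformal frame in which $\int_{S^d}F^p\,\omega\,d\omega=0$ (Hersch's lemma [15]).

Let $J(f_1,\dots,f_\ell)$ be a continuous functional of nonnegative sources in $L^p$. Suppose that it is invariant under simultaneous conformal transformations and does not decrease under simultaneous polarizations. By fact 1 it does not decrease when each $f_i$ is replaced by $f_i^*$. Fact 2 then gives

$$J(f_1,\dots,f_\ell)\le J(\|f_1\|b,\dots,\|f_\ell\|b).\tag{3}$$

Now let $\ell=1$ and suppose in addition that

$$J(f)<J(f^\sigma)\quad\text{whenever } f_o \text{ takes both signs on sets of positive measure.}\tag{4}$$

Then *equality in (3) holds only for spherical $f$.*

To see this, let $f\ne0$ give equality. All its conformal images also give equality, so by (3) and (4) none of them has an odd part that changes sign. Pass to the frame of fact 3. Reflections in hyperplanes through the origin of $R^d$, conjugated by rotations of $S^d$, give all equatorial reflections $\sigma_\xi$ of the sphere, where $\xi$ is the unit normal. Hence $F-F\circ\sigma_\xi$ has one sign on the hemisphere $\omega\cdot\xi>0$. On the other hand,

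$$0=\int_{S^d}F^p\,\omega\cdot \xi\,d\omega=\int_{\omega\cdot \xi>0}(F^p-F^p\circ\sigma_\xi)\,\omega\cdot \xi\,d\omega .$$

So $F=F\circ\sigma_\xi$ for all $\xi$. These reflections generate $O(d+1)$, and therefore $F$ is constant.

## 3 The Generating Functional

Let $\mathbb H$ be the half-space $\{x=(x_0,{\bf x}):x_0>0\}$ with the Lobachevski metric $dx^2/x_0^2$. Bulk integrals, gradients and the norms $\|\cdot\|_q$ refer to this metric. We consider the action

$$I=\int_{\mathbb H}\Big[\frac12(\nabla\Phi)^2+\frac12m^2\Phi^2+\frac\lambda n\Phi^n\Big],\qquad m^2=\Delta(\Delta-d),\tag{5}$$

and the Dirichlet problem

$$L\Phi+\lambda\Phi^{n-1}=0,\qquad x_0^{-a}\Phi\to f\ \ (x_0\to0),\qquad L=-\nabla^2+m^2 .\tag{6}$$

In Section 4 the power $n$ is an integer. In Section 5 it may be real, and $\Phi^n$, $\Phi^{n-1}$ mean $|\Phi|^n$, $|\Phi|^{n-2}\Phi$. The present section applies to both cases. Throughout we assume

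$$n>p,\qquad\text{that is,}\qquad n(d-\Delta)>d .\tag{7}$$

For $n\le p$ the potential term behaves as $\int dx_0\,x_0^{na-d-1}$ and diverges already at first order.

The massless case $a=0$, used formally in [3], has to be excluded. Suppose that $\nabla^2\Phi=\lambda\Phi^{n-1}$ and that $\Phi$ is continuous at a boundary point ${\bf y}$. The functions $\Phi(\epsilon x_0,{\bf y}+\epsilon{\bf x})$ solve the same equation and tend locally uniformly to the constant $f({\bf y})$. Hence $\lambda f({\bf y})^{n-1}=0$.

### The propagators

We recall the standard propagators [16]. The free solution is

$$Kf(x)=\frac{\Gamma(\Delta)}{\pi^{d/2}\Gamma(\Delta-d/2)}\int_{R^d}\Big(\frac{x_0}{x_0^2+|{\bf x}-{\bf y}|^2}\Big)^{\Delta}f({\bf y})\,d{\bf y}.\tag{8}$$

It satisfies $KT_\gamma f=(Kf)\circ\gamma$, where $\gamma$ is extended to an isometry of $\mathbb H$. Its kernel obeys $|\nabla_x\log K|=\Delta$.

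The spectrum of $L$ starts at $(\Delta-d/2)^2>0$. Thus

$$Q(v)=\int_{\mathbb H}\big[(\nabla v)^2+m^2v^2\big]$$

is the square of an equivalent norm on the Sobolev space $H^1=H^1(\mathbb H)$, and $G=L^{-1}$ maps $L^2$ boundedly into $H^1$. The kernel of $G$ is a function $g(\rho)$ of the geodesic distance. It is positive, strictly decreasing, locally integrable on $\mathbb H$, and asymptotic to a multiple of $e^{-\Delta\rho}$.

We use polar coordinates $(\rho,\theta)$ about the point $(1,{\bf 0})$, and write $B_R$, $S_R$ for the ball and sphere of radius $R$. The function $u_0=Kb$ is the regular radial solution of $Lu_0=0$. At infinity $u_0\sim(2e^{-\rho})^a$ and $u_0'/u_0\to-a$.

Let $X=L^n(\mathbb H)\cap L^\infty(\mathbb H)$. Hölder's inequality in (8) gives $|Kf|\le C\|f\|$. Also $|Kf|\le x_0^aMf({\bf x})$, where $M$ is the Hardy–Littlewood maximal function, because $x_0^{-a}K$ is a radial decreasing kernel of unit mass. By (7),

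$$\int_0^\infty\min(x_0^aMf,\,C\|f\|)^n\frac{dx_0}{x_0^{d+1}}=C'\|f\|^{n-p}(Mf)^p .$$

We integrate over ${\bf x}$ and use the boundedness of $M$ on $L^p$ to get

$$\|Kf\|_X\le C\|f\|.\tag{9}$$

A product of $n-1$ elements of $X$ lies in $L^{n/(n-1)}\cap L^\infty\subset L^2\cap L^\infty$. Since $2\Delta>d$, we have $g\in L^1+L^2$. Hence $G$ maps $L^2\cap L^\infty$ boundedly into $H^1\cap L^\infty\subset X$, and

$$\|G(\Phi_1\cdots\Phi_{n-1})\|_{H^1\cap X}\le C\prod_i\|\Phi_i\|_X .\tag{10}$$

The same argument applies to $G(|\Phi|^{n-2}\Phi)$ for real $n$.

By a *solution* of (6) we mean a function $\Phi\in X$ such that

$$\Phi=Kf+v,\qquad v=-\lambda G\Phi^{n-1}.\tag{11}$$

Then $v\in H^1$. Integrating the derivative of $v^2$ from the boundary gives

$$x_0^{-d}\int_{R^d}v^2\,d{\bf x}\le2\int_{\mathbb H}|v||\nabla v|,\qquad \int_{S_R}v^2\le2\int_{\rho>R}|v||\nabla v| .\tag{12}$$

Since $a<d/2$, the first inequality shows that the boundary condition in (6) holds in $L^2_{loc}(R^d)$.

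### The renormalized action

For a solution we define

$$W_\lambda(f)=\frac12Q(v)+\frac\lambda n\int_{\mathbb H}\Phi^n .\tag{13}$$

Let us check that this is the interaction part of the renormalized action when $F$ is continuous, for instance when $f$ is a test function. Let $I_R$ be the action (5) in $B_R$ plus the usual counterterm $\frac a2\int_{S_R}\Phi^2$ [5]. Let $I_R^0$ be the same functional at $\lambda=0$. With $h=Kf$, Green's formula gives

$$I_R(\Phi)-I^0_R(h)=\int_{B_R}\Big[\frac12(\nabla v)^2+\frac12m^2v^2+\frac\lambda n\Phi^n\Big]+\int_{S_R}\Big[v(\partial_\rho+a)h+\frac a2v^2\Big].\tag{14}$$

The term with $v^2$ on $S_R$ tends to zero by (12). To treat the other surface term, write (8) as

$$h=c\int_{S^d}(\cosh\rho-\theta\cdot\omega\,\sinh\rho)^{-\Delta}F(\omega)\,d\omega .$$

This kernel has mass $u_0(\rho)$, concentrates at $\omega=\theta$ as $\rho\to\infty$, and has a bounded logarithmic $\rho$-derivative. Splitting $F(\omega)=F(\theta)+(F(\omega)-F(\theta))$ gives $(\partial_\rho+a)h=o(e^{-a\rho})$ uniformly in $\theta$.

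By the mean value property, the average of $G(x,y)$ over $x\in S_R$ equals $g(\rho_>)u_0(\rho_<)/u_0(0)$. Here $\rho_>$ and $\rho_<$ are the larger and the smaller of $R$ and $\rho(y)$. For $R\ge1$ this is at most $Ce^{-\Delta R}u_0(y)$. The average of $|v|$ over $S_R$ is therefore at most

$$C|\lambda|e^{-\Delta R}\|u_0\|_n\|\Phi\|_n^{n-1}.$$

The area of $S_R$ is $O(e^{dR})$ and $a+\Delta=d$, so the surface integral in (14) tends to zero.

Thus (14) converges to (13), and

$$I_{ren}(f)=I_0(f)+W_\lambda(f),\tag{15}$$

where $I_0$ is the renormalized free action, which is quadratic in $f$. The prescription of [2] is $\langle\exp\int f{\cal O}\rangle=e^{-I_{ren}(f)}$. All connected correlators with more than two points are therefore contained in $W_\lambda$.

## 4 The Sum of All Tree Diagrams

Let $n$ be an integer. Iteration of (11) gives the series

$$\Phi=\sum_{k\ge0}(-\lambda)^kU_k,\qquad U_0=Kf,\qquad U_k=\sum_{k_1+\dots+k_{n-1}=k-1}G(U_{k_1}\cdots U_{k_{n-1}}).\tag{16}$$

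The expression (13) is stationary in $v$, so $\partial_\lambda W_\lambda=\frac1n\int\Phi^n$. Hence

$$W_\lambda(f)=-\sum_{k\ge1}(-\lambda)^kW^{(k)}(f),\qquad W^{(k)}=\frac1{nk}\sum_{k_1+\dots+k_n=k-1}\int_{\mathbb H}U_{k_1}\cdots U_{k_n}.\tag{17}$$

By (9) and (10), every term is finite and continuous in $f\in L^p$. The same estimates show that inside its disc of convergence in $X$ the series (16) solves (11), and that (17) holds there.

The coefficient $W^{(k)}$ is the sum of the tree diagrams with $k$ vertices and

$$\ell=(n-2)k+2$$

external legs. For example,

$$W^{(1)}=\frac1n\int(Kf)^n,\qquad W^{(2)}=\frac12\int(Kf)^{n-1}G(Kf)^{n-1}.$$

The first of these is the term considered in [3]. Let $W^{(k)}(f_1,\dots,f_\ell)$ be the symmetric multilinear form obtained by averaging over the assignments of the sources to the legs. It is conformally invariant, and

$$\langle{\cal O}(f_1)\cdots{\cal O}(f_\ell)\rangle_c=\ell!\,(-\lambda)^kW^{(k)}(f_1,\dots,f_\ell).$$

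We put $u_k=U_k(b)$ and $w_k=W^{(k)}(b)$. The functions $u_k$ are positive and radial.

### Bounds on the coefficients

The reflection $\sigma$, the positive side, and the even and odd parts extend to $\mathbb H$ with $x_0$ kept fixed. Write

$$\varphi\prec\psi\quad\text{if}\quad|\varphi_e|\le\psi_e\ \text{ and }\ |\varphi_o|\le\psi_o\ \text{ on the positive side.}$$

This use of even and odd variables follows the proofs of correlation inequalities for ferromagnets [17]. The relation has the following properties.

* It is preserved by sums. It is preserved by products, because $(\varphi\chi)_e=\varphi_e\chi_e+\varphi_o\chi_o$ and $(\varphi\chi)_o=\varphi_e\chi_o+\varphi_o\chi_e$.
* It is preserved by $K$ and $G$. They act on even and odd parts through the kernels $K_\pm=K(x,{\bf y})\pm K(x,\sigma{\bf y})$ and $G_\pm=G(x,y)\pm G(x,\sigma y)$. These are strictly positive when both points lie on the positive side, since the reflected point is farther from $x$.
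* It implies $|\int\varphi|\le\int\psi$ for integrable functions. It also implies $\|\varphi\|_q\le\|\psi\|_q$ for $1\le q\le\infty$, because $|E+O|^q+|E-O|^q$ is nondecreasing in $|E|$ and in $|O|$.

For $f\ge0$ we have $f\prec f^\sigma$. Therefore $W^{(k)}(f_1,\dots,f_\ell)$ and $\|U_k(f)\|_q$ do not decrease under polarization, and (3) applies to them. Since $K$ and $G$ are positive, sources of variable sign can first be replaced by their absolute values. We obtain

$$|W^{(k)}(f_1,\dots,f_\ell)|\le w_k\prod_{i}\|f_i\|,\qquad \|U_k(f)\|_q\le\|u_k\|_q\,\|f\|^{\ell-1}\quad(q=n,\infty).\tag{18}$$

Consider equality in the first bound when all $f_i=f$. If $f$ changes sign, then $|Kf|<K|f|$ everywhere. The term $U_0^{n-1}U_{k-1}$ in (17) then gives $|W^{(k)}(f)|<W^{(k)}(|f|)$.

Next let $f\ge0$ and let $f_o$ change sign. Expand the even part of the integrand of (17) in the even and odd parts of the $U_j$. Each monomial is bounded in absolute value by the same monomial for $f^\sigma$. Since $n\ge3$, one of the monomials is

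$$(U_{0,o})^2\,(U_{0,e})^{n-3}\,U_{k-1,e}.$$

For this one the bound is strict, because $|K_-f_o|<K_-|f_o|$. So (4) holds, and we have proved the following.

**Theorem 1.** *For every $k\ge1$, with $\ell=(n-2)k+2$, and all $f_i\in L^p$,*

$$|\langle{\cal O}(f_1)\cdots{\cal O}(f_\ell)\rangle_c|\le \ell!\,|\lambda|^k\,w_k\,\|f_1\|\cdots\|f_\ell\|.\tag{19}$$

*The constant is the best possible. The equality $|W^{(k)}(f)|=w_k\|f\|^\ell$ holds if and only if $f$ is spherical.*

### The radius of convergence

Let $\tau$ be the radius of convergence of $\sum w_kt^k$, and let $\tau_X$ be that of $\sum\|u_k\|_Xt^k$. By (10) the latter series is majorized by the solution of $A=\|u_0\|_X+CtA^{n-1}$ that is analytic at $t=0$. So $\tau_X>0$. Hölder's inequality in (17) gives $\tau\ge\tau_X$.

For the converse, we keep a single term in (17) and find

$$\|u_k\|_n^n\le n(nk+1)\,w_{nk+1}.\tag{20}$$

If $\gamma$ is a translation by a distance $\delta$ along a geodesic through $(1,{\bf 0})$, then $e^{-a\delta}b\le T_\gamma b\le e^{a\delta}b$. The map $U_k$ is monotone on nonnegative sources and homogeneous of degree $\ell-1$, and $u_k\circ\gamma=U_k(T_\gamma b)$. Hence

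$$|\log u_k(\rho+\delta)-\log u_k(\rho)|\le a\ell\delta .$$

Thus $u_k\ge e^{-a}u_k(x)$ in the ball of radius $1/\ell$ about any point $x$, which gives

$$\|u_k\|_\infty\le C\,\ell^{(d+1)/n}\|u_k\|_n\tag{21}$$

with $C$ independent of $k$. The bounds (20) and (21) imply $\tau_X\ge\tau$, so $\tau_X=\tau$.

To determine $\tau$, consider the radial problem

$$u''+d\coth\rho\;u'-m^2u+t\,u^{n-1}=0,\qquad u'(0)=0,\qquad\lim_{\rho\to\infty}u/u_0=1 .\tag{22}$$

For radial functions this is equivalent to (11) with $f=b$ and $\lambda=-t$. Indeed, by (12) a radial element of $H^1$ is $o(e^{-d\rho/2})$, hence $o(u_0)$, so (11) implies (22). Conversely, a solution of (22) lies in $X$. The function $u-u_0-tGu^{n-1}$ is then a regular radial solution of the free equation and is $o(u_0)$, so it vanishes.

For $0\le t<\tau$ the sum $\sum t^ku_k$ is a positive solution of (22). Conversely, let $t>0$ and let $u\in X$ be any positive solution of $u=u_0+tGu^{n-1}$, radial or not. By induction it dominates all partial sums of $\sum t^ku_k$. Then

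$$\sum_k nk\,w_kt^{k-1}\le\int u^n<\infty,$$

so $t\le\tau$.

Such a solution also satisfies $Lu\ge t\,u_0^{n-2}u$. Multiply by the first Dirichlet eigenfunction of $L$ in $B_1$, with eigenvalue $\mu_1$, and integrate. This gives $t\min_{B_1}u_0^{n-2}\le\mu_1$, so $\tau$ is finite. Together with (18), these facts yield the next result.

**Theorem 2.** *Let $\tau$ be the supremum of those $t$ for which (22) has a positive solution. Then $0<\tau<\infty$ and $\limsup w_k^{1/k}=1/\tau$. If*

$$|\lambda|\,\|f\|^{n-2}<\tau ,\tag{23}$$

*the series (16) converges absolutely in $X$ to a solution of the Dirichlet problem, and (17) converges absolutely to its action (13).*

*The constant $\tau$ is optimal. For $f=cb$ with $c>0$ and $|\lambda|c^{n-2}>\tau$, both series diverge. If in addition $\lambda<0$, there is no positive solution.*

## 5 The Dirichlet Problem at Finite Coupling

Now let $\lambda>0$, let $n>p$ be real, and take the potential $\lambda|\Phi|^n/n$. Theorem 1 cannot be summed to a sharp bound here, since the series alternates and may diverge. We compare minimizers instead.

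### Existence

On $Y=H^1\cap L^n$ consider

$${\cal E}_f(v)=\frac12Q(v)+\frac\lambda n\int_{\mathbb H}|Kf+v|^n .\tag{24}$$

By (9) this functional is finite and continuous. It is coercive and strictly convex, so it has exactly one critical point $v$, its minimizer.

We claim that $\Phi=Kf+v$ satisfies $|\Phi|\le K|f|$. Put $\kappa=K(|f|-f)\ge0$ and

$$\eta=(\Phi-K|f|)_+=(v-\kappa)_+ .$$

Where $\eta>0$ we have $\Phi>0$, $\kappa<v$ and $|\nabla\kappa|\le\Delta\cdot\kappa$. These bounds show that $\eta\in Y$. They also allow us to remove a cut-off from $\eta$ in the weak form of $L\kappa=0$, which gives $Q(\kappa,\eta)=0$ for the bilinear form of $Q$. Hence

$$Q(\eta)=Q(v,\eta)=-\lambda\int|\Phi|^{n-2}\Phi\,\eta\le0,$$

and $\eta=0$. The same argument for $-f$ proves the claim.

So $\Phi\in X$, and it solves (11). Conversely, every solution of (11) gives a critical point of (24). The solution is therefore unique, and

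$$W_\lambda(f)=\min_{v\in Y}{\cal E}_f(v).\tag{25}$$

This functional is conformally invariant. It is convex in $f$, since (24) is jointly convex in $(f,v)$. It also satisfies $0\le W_\lambda(f)\le C\lambda\|f\|^n$. Hence it is continuous on $L^p$.

### Comparison of minimizers

Let $\Omega\subset\mathbb H$ be open. If $Lh=0$ in $\Omega$ and $\psi\in C_c^\infty(\Omega)$, integration by parts gives the classical ground state representation (see [18])

$$Q(h\psi)=\int_\Omega h^2(\nabla\psi)^2 .$$

This identity does not require $h$ to have a fixed sign. Suppose that $h$ and $\bar h$ both solve the free equation in $\Omega$, with $\bar h>0$ and $|h|\le\bar h$. Taking $\psi=v/\bar h$, we get

$$Q\Big(\frac h{\bar h}\,v\Big)\le Q(v)\tag{26}$$

for $v\in C_c^\infty(\Omega)$. By density, multiplication by $h/\bar h$ maps $H^1_0(\Omega)$ into itself and (26) holds there. Moreover,

$$h+\frac h{\bar h}\,v=\frac h{\bar h}\,(\bar h+v).\tag{27}$$

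Thus one substitution controls both the quadratic energy and the absolute value of the field.

Note also that $\bar h+v$ cannot vanish identically for $v\in H^1_0(\Omega)$. Otherwise $\bar h\in H_0^1(\Omega)$ and $L\bar h=0$, which would force $Q(\bar h)=0$.

We apply this twice. First take $\Omega=\mathbb H$, $h=Kf$ and $\bar h=K|f|$, with $f\ne0$. Let $v$ be the minimizer for $|f|$. By (26) and (27),

$$W_\lambda(f)\le{\cal E}_f\big((h/\bar h)v\big)\le W_\lambda(|f|).$$

If $f$ changes sign, then $|h|<\bar h$ everywhere and the second inequality is strict.

Next let $f\ge0$ with $f_o\ne0$; if $f_o=0$ then $f^\sigma=f$. Let $\Omega$ be the positive side of $\mathbb H$, and put

$$h=(Kf)_o=K_-f_o,\qquad\bar h=(Kf^\sigma)_o=K_-|f_o| .$$

The even parts of $Kf$ and $Kf^\sigma$ coincide. Let $v$ be the minimizer for $f^\sigma$. Then $v_o\in H^1_0(\Omega)$ and

$$W_\lambda(f^\sigma)=Q_\Omega(v_e)+Q_\Omega(v_o)+\frac\lambda n\int_\Omega\big(|E+O|^n+|E-O|^n\big),\tag{28}$$

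where $E=(Kf)_e+v_e$, $O=\bar h+v_o$, and $Q_\Omega$ is the integral defining $Q$ restricted to $\Omega$.

As a trial function for $f$ take $\tilde v\in Y$ with

$$\tilde v_e=v_e,\qquad\tilde v_o=\frac h{\bar h}\,v_o .$$

Then ${\cal E}_f(\tilde v)$ is the right side of (28) with $v_o$ and $O$ both multiplied by $h/\bar h$. The first term is unchanged. The second does not increase, by (26). The third does not increase, because $|E+O|^n+|E-O|^n$ is even and strictly convex in $O$. Therefore

$$W_\lambda(f)\le W_\lambda(f^\sigma).\tag{29}$$

If $f_o$ changes sign, then $|h|<\bar h$ in $\Omega$. Since $O\not\equiv0$, the inequality (29) is then strict.

Thus (3) and (4) apply to $W_\lambda$. Put $w(\lambda)=W_\lambda(b)$. Rescaling $v$ in (24) gives $W_\lambda(cb)=c^2w(\lambda|c|^{n-2})$, and we arrive at the final result.

**Theorem 3.** *For every $\lambda>0$ and every $f\in L^p$, the Dirichlet problem with potential $\lambda|\Phi|^n/n$ has a unique solution, and*

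$$0\le W_\lambda(f)\le\|f\|^2\,w\big(\lambda\|f\|^{n-2}\big).\tag{30}$$

*The upper bound is attained if and only if $f$ is spherical.*

The function $w$ can be computed from the solution $\Phi_\lambda$ with source $b$, which is radial by uniqueness. By (25), $w$ is concave, $w(0+)=0$, and $\frac1n\int|\Phi_\lambda|^n$ is the slope of a supporting line at $\lambda$. Hence

$$w(\lambda)=\frac1n\int_0^\lambda d\mu\int_{\mathbb H}|\Phi_\mu|^n .\tag{31}$$

## 6 The Conformal Scalar Field

As an example we take the conformally invariant bulk theory,

$$\Delta=\frac{d+1}2,\qquad a=\frac{d-1}2,\qquad n=\frac{2(d+1)}{d-1},\qquad p=\frac{2d}{d-1}.$$

Condition (7) holds. The function $x_0^{-a}\Phi$ solves the flat equation $\partial^2\phi=\lambda\phi^{n-1}$ in the half-space, with boundary value $f$. This is the non-linear Laplace problem of [3] at the conformal value of $n$.

In the ball model, with $r=\tanh(\rho/2)$, we have $u_0=((1-r^2)/2)^a$. The function $\phi=\Phi/u_0$ solves the same flat equation in the unit ball, with boundary value $F$. For $F=1$ we use the well-known radial solutions [19]

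$$\phi=\Big(\frac{1-s}{1-sr^2}\Big)^a,\qquad\lambda=\frac{4\tau_0\,s}{(1-s)^2},\qquad\tau_0=\frac{d^2-1}4,\qquad|s|<1 .\tag{32}$$

They follow from the identity $\partial^2(1-sr^2)^{-a}=(d^2-1)\,s\,(1-sr^2)^{-a-2}$. The function $u_0\phi$ solves (22) with $t=-\lambda$, hence also (11). The range $0<s<1$ covers all $\lambda>0$.

Substitute $y=(1-s)r/(1-sr^2)$. Then

$$\sqrt{1+\lambda y^2/\tau_0}=\frac{1+sr^2}{1-sr^2},\qquad\frac{(1-s)\,dr}{1-sr^2}=\frac{dy}{\sqrt{1+\lambda y^2/\tau_0}} .$$

Since $an=d+1$, we obtain

$$\int_{\mathbb H}\Phi^n=|S^d|\int_0^1\phi^nr^d\,dr=|S^d|\int_0^1\frac{y^d\,dy}{\sqrt{1+\lambda y^2/\tau_0}} .\tag{33}$$

Using (31) and $2\tau_0/n=a^2$, we find the function in Theorem 3 for every $d\ge2$:

$$w(\lambda)=\frac{(d-1)^2}4\,|S^d|\int_0^1y^{d-2}\Big(\sqrt{1+\frac{4\lambda y^2}{d^2-1}}-1\Big)dy .\tag{34}$$

The power $n$ is an integer for $(d,n)=(2,6),(3,4),(5,3)$. In these cases $u_0\phi$ equals the sum (16) for small $|\lambda|$. Indeed, by (10) the map $\Phi\mapsto u_0-\lambda G\Phi^{n-1}$ is then a contraction on the ball of radius $2\|u_0\|_X$, and this ball contains both functions. Expanding (33) gives the constants of Theorems 1 and 2:

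$$w_k=\frac{(d-1)^2\,|S^d|}{2\,(2k+d-1)}\,\frac{C_{k-1}}{(d^2-1)^k},\qquad\tau=\frac{d^2-1}4,\tag{35}$$

where $C_j=\frac1{j+1}\binom{2j}j$ are the Catalan numbers. Here $w_k\tau^k$ decays as $k^{-5/2}$. So (17) also converges absolutely when equality holds in (23).

For $\Phi^4$ theory on $AdS_4$ we get

$$\tau=2,\qquad w_k=\frac{2\pi^2\,C_{k-1}}{(k+1)\,8^k},\qquad w(\lambda)=\frac{4\pi^2}{3\lambda}\Big[\Big(1+\frac\lambda2\Big)^{3/2}-1\Big]-\pi^2 .\tag{36}$$

This gives the condition quoted in the Introduction.

The two limits of (30) provide a check of the constants. Dividing by $\lambda$ and letting $\lambda\to0$ gives

$$\int|Kf|^n\le\frac{|S^d|}{d+1}\|f\|^n,$$

which is the sharp inequality of [8].

For the opposite limit, let $f$ be a test function and use flat half-space variables. Then $I_0(f)$ is half the Dirichlet integral of the harmonic extension of $f$, and $I_0+W_\lambda$ is the flat action of the solution. We integrate the elementary bound

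$$\tfrac12(\partial_0\phi)^2+\tfrac\lambda n|\phi|^n\ge\sqrt{2\lambda/n}\;|\phi|^{n/2}|\partial_0\phi|$$

and use $n/2+1=p$ to get

$$I_0(f)+W_\lambda(f)\ge\frac{a^2}d\sqrt{\lambda/\tau_0}\;|S^d|\,\|f\|^p .$$

Now insert (30) and (34) and let $\lambda\to\infty$. The terms of order $\sqrt\lambda$ cancel, and there remains $2I_0(f)\ge a\,|S^d|\,\|f\|^2$. This is the sharp Sobolev trace inequality of Escobar and Beckner [20].

## 7 Discussion and Conclusion

The formal first-order expression of [3] has been replaced by a convergent expansion with optimal bounds at every order, and by an optimal bound at every positive coupling. In each case the extremal problem over all sources reduces to the source that is constant on the sphere. For the conformal scalar field, (30) is a family of sharp inequalities whose two ends are the inequalities of [8] and [20].

The threshold $\tau$ is the best one that depends only on $\|f\|$. A particular non-spherical source may have a larger radius of convergence. Away from the conformal case, $w_k$, $\tau$ and $w(\lambda)$ are determined by the radial equation (22), but we have not found them in closed form.

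We have treated only the classical action of one scalar field on a fixed background. The range $n(d-\Delta)\le d$ requires non-linear counterterms and is not covered. The proofs use the positivity of the scalar propagators, so they do not apply directly to derivative couplings or to the exchange of gauge fields and gravitons.
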